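\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\capn}{\operatorname{cap}_n}

\begin{document}

\title[An energy estimate for $n$-superharmonic functions]
{On $n$-superharmonic functions and a short proof of the theorem of Ma and Qing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Qing extended a theorem of Arsove--Huber to all dimensions: the quotient of a
nonnegative $n$-superharmonic function by $\log\frac1{|x|}$ has a limit at the origin
outside an $n$-thin set. We give a short proof. One test function shows that the truncated
quotient has finite $n$-energy with weight $(\log\frac1{|x|})^{n-1}$, and the Poincar\'e
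inequality turns this energy into the series that defines $n$-thinness. No Wolff potential,
compactness argument or Liouville theorem is needed. The same estimate also leads to a short
proof of their extension of Taliaferro's theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

The purpose of this paper is to derive the behavior of an $n$-superharmonic function at a
point of $\R^n$, $n\ge2$, from an elementary energy estimate. The operator in question is
\[
\Delta_n u=\operatorname{div}(|\nabla u|^{n-2}\nabla u),
\]
and the model singularity is $\log\frac1{|x|}$, which is $n$-harmonic away from the origin.
We write $B_r=B(0,r)$.

Our main goal is a new proof of the following theorem of Ma and Qing
\cite[Theorem 1.1]{MQ}, whose planar case goes back to Arsove--Huber \cite{AH}.

\begin{theorem}\label{Thm:1}
Suppose that $w\ge0$ is $n$-superharmonic in $B_2\subset\R^n$. Then
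\[
m=\liminf_{x\to0}\frac{w(x)}{\log\frac1{|x|}}
\]
belongs to $[0,\infty)$, and the following hold.
\begin{enumerate}
\item[(a)] $w(x)\ge m\log\frac1{|x|}$ for $0<|x|<1$.
\item[(b)] For some set $E$ that is $n$-thin at the origin,
\[
\lim_{x\to0,\ x\notin E}\frac{w(x)}{\log\frac1{|x|}}=m.
\]
\item[(c)] If $w\in C^2(B_2\setminus\{0\})$ and the metric $e^{2w}|dx|^2$ is complete at the
origin, then $m\ge1$.
\end{enumerate}
\end{theorem}

The terms are explained in Definitions \ref{Def:superh} and \ref{Def:thin}, and they have
the same meaning as in \cite{MQ}. The statement there allows an additive constant in (a). It
also names the Radon measure $\mu=-\Delta_nw$, which we shall not need.

The proof in \cite{MQ} first bounds the quotient outside a thin set, by means of the Wolff
potential estimates of Kilpel\"ainen--Mal\'y \cite{KM}, auxiliary Dirichlet problems with
measure data, and a BMO estimate. It then extracts blow-down limits, identifies them through
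a Liouville theorem, and returns to the Wolff potential to get pointwise convergence.
Liu--Ma--Qing--Zhong \cite{LMQZ} later treated all $p$-Laplacians with $1<p\le n$ and
expressed $m$ in terms of $\mu(\{0\})$. Recently Ma \cite{Ma} obtained the finer expansion
$w(x)=\min_{|y|=|x|}w(y)+o(1)$ outside a set that is thin in a weaker sense. These two
works, whose additional conclusions we do not pursue, also rest on Wolff potentials and on
limits of rescaled functions.

Our proof has three steps. Write $G=\log\frac1{|x|}$ and $v=\min\{(w+1)/G,\,m+1\}$. In the
first step, comparison with multiples of $G$ and the weak Harnack inequality show that $v$
tends to $m$ in the mean. In the second step, one test function gives
\begin{equation}\label{Equ:key-intro}
\int_{B_1}G^{n-1}|\nabla v|^n\,dx<\infty .
\end{equation}
In the last step, we subtract from $v$ its mean on the $i$-th dyadic annulus and use the
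difference to test the capacity there. The weight $G^{n-1}$ is comparable to $i^{n-1}$ on
that annulus, and this is exactly the weight in the definition of $n$-thinness.

The simplification comes from \eqref{Equ:key-intro}, which we have not seen elsewhere. The
computation behind it is akin to Picone's identity (cf. \cite{AlH}) and to the capacity
estimate for level sets in \cite[Lemma 3.9]{KM}. The comparison argument in the first step
comes from Kichenassamy--V\'eron \cite{KV}, and it is already combined with the weak Harnack
inequality in \cite{MQ, Ma}. The use of du Bois-Reymond's remark on convergent series in the
last step is borrowed from \cite{MQ}.

As a by-product we obtain the second analytic result of Ma and Qing
\cite[Theorem 1.2 and Remark 4.1]{MQ}, in which there is no exceptional set.

\begin{theorem}\label{Thm:2}
Suppose that $0\le w\in C^2(B_2\setminus\{0\})$ tends to $+\infty$ at the origin and that
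\begin{equation}\label{Equ:growth}
0\le-\Delta_nw\le C_0|\nabla w|^pe^{\alpha w}\quad\text{in }B_2\setminus\{0\}
\end{equation}
for some constants $C_0,\alpha>0$ and $0\le p<n$. Then $w(x)/\log\frac1{|x|}$ has a limit
$m\in[0,\infty)$ as $x\to0$, and $w(x)\ge m\log\frac1{|x|}$ for $0<|x|<1$.
\end{theorem}

The case that arises in conformal geometry is $p=n-2$, $\alpha=2$. In \cite{MQ} this theorem
is derived from an inequality of Brezis--Merle type for the Wolff potential. Here it follows
from \eqref{Equ:key-intro} and an iteration over level sets. We refer to \cite{MZ} for the
further study of the case $m=0$, and to \cite{MQ} for the geometric applications of both
theorems, which we do not revisit.

Section \ref{Sec:preli} lists the standard facts that we use. Section \ref{Sec:AH} contains
the whole proof of Theorem \ref{Thm:1}. Theorem \ref{Thm:2} is proved in Section
\ref{Sec:Tal}.

\section{Preliminaries and background}\label{Sec:preli}

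We write $A(\xi)=|\xi|^{n-2}\xi$, and we use the letter $G$ both for $G(x)=\log\frac1{|x|}$
and for $G(r)=\log\frac1r$.

\subsection{Definitions and two standard facts}

A continuous weak solution $h\in W^{1,n}_{\rm loc}$ of $\Delta_nh=0$ is called $n$-harmonic.

\begin{definition}\label{Def:superh} (\cite[Chapter 7]{HKM})
Let $\Omega\subset\R^n$ be a domain. We call $u:\Omega\to(-\infty,+\infty]$
$n$-superharmonic if it is lower semicontinuous, is not identically $+\infty$, and has the
following comparison property. Whenever $D\Subset\Omega$ is open and $h\in C(\bar D)$ is
$n$-harmonic in $D$ with $h\le u$ on $\partial D$, one has $h\le u$ in $D$.
\end{definition}

Two textbook properties of these functions are needed.

\begin{lemma}\label{Lem:super} (\cite[Corollary 7.20]{HKM}, \cite[Proposition 2.7]{KM})
If $u$ is $n$-superharmonic in $\Omega$ and $k\in\R$, then $u_k=\min\{u,k\}$ belongs to
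$W^{1,n}_{\rm loc}(\Omega)$ and is a weak supersolution. That is,
\[
\int_\Omega A(\nabla u_k)\cdot\nabla\varphi\,dx\ge0
\]
for every nonnegative $\varphi\in W^{1,n}(\Omega)$ with compact support in $\Omega$.
\end{lemma}

\begin{lemma}\label{Lem:harnack} (Weak Harnack inequality \cite{Tr, HKM})
Every $n$-superharmonic function is finite almost everywhere. If $u\ge0$ is
$n$-superharmonic in $B_{4r}$, then
\[
\frac1{|B_r|}\int_{B_r}u\,dx\le C(n)\inf_{B_r}u .
\]
\end{lemma}

This inequality is often stated for supersolutions and with the essential infimum
\cite[Theorem 3.59]{HKM}. It passes from $u_k$ to $u$ by monotone convergence, and the two
infima agree by \cite[Theorem 7.22]{HKM}.

We also use the monotonicity of $A$:
\begin{equation}\label{Equ:monotone}
(A(a)-A(b))\cdot(a-b)\ge2^{2-n}|a-b|^n\qquad\text{for }a,b\in\R^n .
\end{equation}
Indeed, the left side equals
\[
\tfrac12(|a|^{n-2}+|b|^{n-2})|a-b|^2+\tfrac12(|a|^{n-2}-|b|^{n-2})(|a|^2-|b|^2).
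\]
The second term is nonnegative, and the first is at least $2^{2-n}|a-b|^n$ by the convexity
of $t^{n-2}$ on $[0,\infty)$.

\subsection{$n$-capacity}

For a compact set $S\subset\Omega$, the capacity $\capn(S,\Omega)$ is the infimum of
$\int|\nabla\varphi|^ndx$ over $\varphi\in C_0^\infty(\Omega)$ with $\varphi\ge1$ on $S$.
For an open set one takes the supremum over its compact subsets, and for an arbitrary set the
infimum over its open neighborhoods. If $\varphi\in W^{1,n}(\Omega)$ has compact support in
$\Omega$ and $\varphi\ge1$ on an open set $U\supset E$, then
\begin{equation}\label{Equ:cap}
\capn(E,\Omega)\le\int_\Omega|\nabla\varphi|^n\,dx ,
\end{equation}
because sufficiently fine mollifications of $\varphi$ are admissible for any given compact
subset of $U$.

\subsection{The picture in 2 dimensions}

In the plane, Arsove--Huber \cite[Theorem 1.3]{AH} characterized the exceptional sets by a
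series of Wiener type, and Taliaferro \cite[Theorem 2.1]{Ta} showed that they disappear
under an exponential bound on $-\Delta w$. The representation by logarithmic potentials that
is available there has no exact analogue for $n\ge3$. What we generalize instead is the
substitution $w=Gh$, familiar as Doob's $h$-transform. It gives
\[
G|\nabla h|^2=\nabla w\cdot\nabla h-\tfrac12\nabla G\cdot\nabla(h^2).
\]
After integration, the first term on the right is controlled because $w$ is superharmonic,
and the second is a boundary term because $G$ is harmonic. By \eqref{Equ:monotone}, this
identity survives in every dimension as the inequality \eqref{Equ:pointwise} below.

\section{The Arsove--Huber theorem in higher dimensions}\label{Sec:AH}

Consider the dyadic annuli
\[
\omega_i=\{2^{-i-1}\le|x|\le2^{-i}\}\quad\text{and}\quad
\Omega_i=\{2^{-i-2}<|x|<2^{-i+1}\}.
\]

\begin{definition}\label{Def:thin} (\cite[Definition 3.1]{MQ})
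A set $E\subset\R^n$ is $n$-thin at the origin when
\[
\sum_{i=1}^\infty i^{n-1}\capn(E\cap\omega_i,\Omega_i)<\infty .
\]
\end{definition}

Throughout this section $w$ is as in Theorem \ref{Thm:1}.

\subsection{The first step: convergence in the mean}

We define
\[
m=\inf_{0<|x|<1}\frac{w(x)}{G(x)} .
\]
This number lies in $[0,\infty)$, since $w$ is nonnegative and finite almost everywhere. The
next lemma shows that it is the lower limit in Theorem \ref{Thm:1}, so that (a) holds by
definition.

\begin{lemma}\label{Lem:mean}
As $r\to0$,
\begin{equation}\label{Equ:mean}
\min_{|x|=r}\frac wG\to m\qquad\text{and}\qquad
\frac1{|B_r|}\int_{B_r}\frac wG\,dx\to m .
\end{equation}
\end{lemma}

\begin{proof}
Given $a>m$, pick $x_0\in B_1\setminus\{0\}$ with $w(x_0)<aG(x_0)$. Every sphere $|x|=r$
with $r<|x_0|$ contains a point where $w<aG$. Otherwise, comparison with $aG$ on
$\{r<|x|<1\}$ would give $w(x_0)\ge aG(x_0)$. This proves the first limit.

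Let $r<\frac14$. We have $w\ge mG(4r)$ on $\partial B_{4r}$, and hence in $B_{4r}$ by
comparison. Lemma \ref{Lem:harnack} for $w-mG(4r)$ and the first limit give
\[
\frac1{|B_r|}\int_{B_r}w\,dx\le mG(4r)+C\Big(\min_{|x|=r/2}w-mG(4r)\Big)=(m+o(1))\,G(r).
\]
The second limit follows, since $m\le w/G\le w/G(r)$ in $B_r\setminus\{0\}$.
\end{proof}

\subsection{The second step: the energy estimate}

\begin{proposition}\label{Prop:energy}
Let $u\ge1$ be $n$-superharmonic in $B_1$, let $K>0$, and put $v=\min\{u/G,K\}$. Then
$v\in W^{1,n}_{\rm loc}(B_1\setminus\{0\})$ and
\[
\int_{B_1}G^{n-1}|\nabla v|^n\,dx\le\frac{2^{n-2}}{n}\,|\Sph|\,K^n .
\]
\end{proposition}

\begin{proof}
Fix $\rho\in(0,1)$ and set
\[
g=\min\{G,G(\rho)\},\qquad h=\min\{u/g,K\}.
\]
Truncating $u$ at the level $1+KG(\rho)$ does not change $h$. So, by Lemma \ref{Lem:super},
we may assume that $u$ is a bounded weak supersolution, and $h\in W^{1,n}_{\rm loc}(B_1)$.
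Since $u\ge1$, we have $h=K$ near $\partial B_1$. Thus $K-h$ is a nonnegative test function
with compact support, and
\begin{equation}\label{Equ:test}
\int_{B_1}A(\nabla u)\cdot\nabla h\,dx\le0 .
\end{equation}
On $\{h<K\}$ we have $u=gh$, so $\nabla u-h\nabla g=g\nabla h$ almost everywhere on this
set. Taking $a=\nabla u$ and $b=h\nabla g$ in \eqref{Equ:monotone} and dividing by $g$, we
find
\begin{equation}\label{Equ:pointwise}
2^{2-n}g^{n-1}|\nabla h|^n\le A(\nabla u)\cdot\nabla h-h^{n-1}A(\nabla g)\cdot\nabla h .
\end{equation}
This also holds almost everywhere on $\{h=K\}$, where $\nabla h=0$. Now $-A(\nabla g)$
equals $x/|x|^n$ for $|x|>\rho$ and vanishes for $|x|<\rho$. We integrate
\eqref{Equ:pointwise}, use \eqref{Equ:test}, and pass to polar coordinates:
\[
2^{2-n}\int_{B_1}g^{n-1}|\nabla h|^n\,dx
\le\int_{\Sph}\int_\rho^1\partial_r\Big(\frac{h^n}{n}\Big)\,dr\,d\theta
\le|\Sph|\,\frac{K^n}{n}.
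\]
Outside $B_\rho$ we have $g=G$ and $h=v$. It remains to let $\rho\to0$.
\end{proof}

\subsection{The last step: the proof of Theorem \ref{Thm:1}}

\begin{proof}[Proof of (b)]
Put
\begin{equation}\label{Equ:v}
v=\min\Big\{\frac{w+1}{G},\ m+1\Big\}\quad\text{in }B_1\setminus\{0\},
\end{equation}
and for $i\ge2$ let $\bar v_i$ be the mean of $v$ over $\Omega_i$. The function $v$ is lower
semicontinuous and $v\ge m$. By Lemma \ref{Lem:mean}, the mean of $v-m$ over $B_r$ tends to
$0$. Since $\Omega_i$ fills a fixed fraction of $B_{2^{-i+1}}$, it follows that
$\bar v_i\to m$.

Fix $\eta\in C_0^\infty(\Omega_0)$ with $\eta=1$ in a neighborhood of $\omega_0$, and set
\[
\varphi_i(x)=\eta(2^ix)\,(v(x)-\bar v_i),\qquad e_i=\int_{\Omega_i}|\nabla\varphi_i|^n\,dx .
\]
The Poincar\'e inequality on the connected annulus $\Omega_i=2^{-i}\Omega_0$ gives
\[
e_i\le C\int_{\Omega_i}\big(|\nabla v|^n+2^{in}|v-\bar v_i|^n\big)\,dx
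\le C\int_{\Omega_i}|\nabla v|^n\,dx,
\]
with $C$ independent of $i$. On $\Omega_i$ we have $G\ge(i-1)\log2$, and no point lies in
more than three of the $\Omega_i$. Proposition \ref{Prop:energy} therefore yields
\begin{equation}\label{Equ:series}
\sum_{i\ge2}i^{n-1}e_i\le C\int_{B_1}G^{n-1}|\nabla v|^n\,dx<\infty .
\end{equation}
Choose positive numbers $\varepsilon_i\to0$ such that
$\sum i^{n-1}\varepsilon_i^{-n}e_i$ still converges. For instance, take $i_1<i_2<\cdots$ so
that the tail of the series \eqref{Equ:series} from $i_j$ on is less than $4^{-j}$, and put
$\varepsilon_i^n=2^{-j}$ for $i_j\le i<i_{j+1}$ and $\varepsilon_i=1$ for $i<i_1$. Define
\[
E=\big(B_{1/4}\setminus\{0\}\big)\setminus
\bigcup_{i\ge2}\{x\in\omega_i:\ v(x)\le\bar v_i+\varepsilon_i\}.
\]
Then $E\cap\omega_1$ is empty. For $i\ge2$, the set $E\cap\omega_i$ lies in the open set
$\{v>\bar v_i+\varepsilon_i\}$, so $\varphi_i/\varepsilon_i\ge1$ in a neighborhood of
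$E\cap\omega_i$. By \eqref{Equ:cap},
\[
\capn(E\cap\omega_i,\Omega_i)\le\varepsilon_i^{-n}e_i ,
\]
and hence $E$ is $n$-thin. Since $v\ge m$ and $\bar v_i+\varepsilon_i\to m$, we have
$v(x)\to m$ as $x\to0$ outside $E$. Wherever $v<m+1$ we have $v=(w+1)/G$, so (b) follows.
\end{proof}

\begin{proof}[Proof of (c)]
Now each $\varphi_i$ is Lipschitz, with compact support in $\Omega_i$. Integration along a
ray and H\"older's inequality give
\[
\sup_{r}|\varphi_i(r\theta)|^n\le(\log8)^{n-1}
\int_0^\infty|\partial_r\varphi_i(r\theta)|^n\,r^{n-1}dr .
\]
Hence, by \eqref{Equ:series},
\[
\int_{\Sph}\sum_{i\ge2}\sup_r|\varphi_i(r\theta)|^n\,d\theta\le C\sum_{i\ge2}e_i<\infty .
\]
Fix a direction $\theta$ for which the sum under the integral is finite. Its terms tend to
$0$, and $\varphi_i=v-\bar v_i$ on $\omega_i$. So $v(r\theta)\to m$, which means that
$e^{w(r\theta)}=r^{-m+o(1)}$ as $r\to0$. Completeness forces the length
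$\int_0^1e^{w(r\theta)}dr$ to be infinite, and thus $m\ge1$.
\end{proof}

This finishes the proof of Theorem \ref{Thm:1}.

\section{Taliaferro's estimates in higher dimensions}\label{Sec:Tal}

In this section $w$ is as in Theorem \ref{Thm:2} and $f=-\Delta_nw$. We set $w(0)=+\infty$.
Then $w$ is $n$-superharmonic in $B_2$. Indeed, a comparison function $h$ is bounded, so
$h\le w$ near the origin, and away from the origin the weak comparison principle
\cite[Lemma 3.18]{HKM} applies to the classical supersolution $w$. We may therefore keep the
number $m$ and the function $v$ of Section \ref{Sec:AH}. By Theorem \ref{Thm:1}(a), it only
remains to show that $\limsup_{x\to0}w/G\le m$.

\subsection{Finite mass and a sequence of good spheres}

The first assertion below is known (cf. \cite[Proposition 1.1]{BV}). The second uses the
oscillation estimate on spheres that is familiar from Gehring's work \cite{Ge}.

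\begin{lemma}\label{Lem:spheres}
We have $f\in L^1(B_1)$. Moreover, there are radii $r_i\in(2^{-i-1},2^{-i})$ such that
$\max_{|x|=r_i}w/G\to m$.
\end{lemma}

\begin{proof}
Take $0\le\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$. The function
$\zeta\,(1-w/k)_+$ vanishes near the origin, and testing with it gives
\[
\int f\zeta\,(1-w/k)_+\,dx\le\int|\nabla w|^{n-1}|\nabla\zeta|\,dx<\infty .
\]
Letting $k\to\infty$ proves the first assertion.

Since $n>\dim\Sph$, Morrey's inequality on spheres gives
\[
\int_{2^{-i-1}}^{2^{-i}}\Big(\max_{|x|=r}v-\min_{|x|=r}v\Big)^n\,\frac{dr}r
\le C\int_{\omega_i}|\nabla v|^n\,dx .
\]
The right side tends to $0$ by Proposition \ref{Prop:energy}. So the oscillation of $v$ on
$|x|=r_i$ tends to $0$ for suitable $r_i\in(2^{-i-1},2^{-i})$. The minimum of $v$ on these
spheres tends to $m$ by \eqref{Equ:mean}, and hence so does the maximum. In view of
\eqref{Equ:v}, this is the second assertion.
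\end{proof}

\subsection{The proof of Theorem \ref{Thm:2}}

Between consecutive good spheres we use the level set method of De Giorgi and Stampacchia
(cf. \cite{St}). We need the Poincar\'e inequality in the form \cite[(7.44)]{GT}:
\begin{equation}\label{Equ:poincare}
\int_U|\psi|^n\,dx\le C_1|U|\int_U|\nabla\psi|^n\,dx
\end{equation}
for bounded open sets $U$ and $\psi\in W_0^{1,n}(U)$, where $C_1=C_1(n)$.

\begin{proof}[Proof of Theorem \ref{Thm:2}]
Let $D=\{r_{i+1}<|x|<r_i\}$, and put
\[
t_0=\max_{\partial D}w,\qquad M=\max_{\bar D}w,\qquad\delta=\frac1i+\int_Df\,dx .
\]
We take $i$ so large that $|D|\le1\le M$. The constants below do not depend on $i$. By Lemma
\ref{Lem:spheres}, $\delta\to0$ and $t_0=(m+o(1))\,i\log2$ as $i\to\infty$. For $s\ge t_0$
write
\[
U_s=\{x\in D:\ w(x)>s\},\qquad F(s)=\int_{U_s}f\,dx .
\]

Testing the equation in $D$ with $(w-s)_+$ gives $\int_{U_s}|\nabla w|^ndx\le MF(s)$. By
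\eqref{Equ:growth} and H\"older's inequality,
\[
F(s)\le C_0e^{\alpha M}(MF(s))^{p/n}|U_s|^{1-p/n}.
\]
Since $p<n$ and $M\ge1$, there is a constant $N>0$ such that
\begin{equation}\label{Equ:F}
F(s)\le\min\{\delta,\ 2^{NM}|U_s|\}.
\end{equation}

For $t>s$, testing with $\psi=\min\{(w-s)_+,t-s\}$ gives
$\int_D|\nabla\psi|^ndx\le(t-s)F(s)$. As $\psi=t-s$ on $U_t$, inequality
\eqref{Equ:poincare} on $U_s$ yields
\begin{equation}\label{Equ:level}
(t-s)^{n-1}|U_t|\le C_1F(s)\,|U_s| .
\end{equation}

For $k\ge0$ define
\[
a_k=\min\{\delta,2^{NM-k}\},\qquad t_{k+1}=t_k+(2C_1a_k)^{\frac1{n-1}} .
\]
If $|U_{t_k}|\le2^{-k}$, then $F(t_k)\le a_k$ by \eqref{Equ:F}, and so
$|U_{t_{k+1}}|\le2^{-k-1}$ by \eqref{Equ:level}. Since $|U_{t_0}|\le1$, this bound holds for
all $k$, and the continuity of $w$ gives $M\le\lim_kt_k$. We use $a_k\le\delta$ for
$k\le NM$ and sum a geometric series for $k>NM$, obtaining
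\[
M\le t_0+C\sum_{k\ge0}a_k^{\frac1{n-1}}\le t_0+C\delta^{\frac1{n-1}}M+C .
\]
Because $\delta\to0$, it follows that $M\le(m+o(1))\,i\log2$. On $\bar D$ we have
$G\ge i\log2$, and these closed annuli cover a punctured neighborhood of the origin. Hence
$\limsup_{x\to0}w/G\le m$, as required.
\end{proof}

\end{document}
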